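# Tight Approximation Ratios for One-Pass Matroid Center

Claude

*Autonomous unpublished manuscript*

## Abstract

Matroid center asks for an independent set of a rank-$r$ matroid that minimizes the largest distance from an input point to the set. Kale gave one-pass streaming algorithms that store $O(r^2\log(1/\varepsilon)/\varepsilon)$ points and achieve ratio $17+\varepsilon$ in polynomial time, or $7+\varepsilon$ by brute force. Later work reached $5+\varepsilon$ for partition matroids.

We determine the best one-pass ratio in two space regimes. With space polynomial in $r$, it is $5$. We give a polynomial-time $(5+\varepsilon)$-approximation for every matroid within Kale's space bound, and we prove that any ratio below $5$ requires $2^{\Omega(\sqrt r)}$ bits, even for partition matroids. With space an arbitrary function of $r$, it is $3$. We give a $(3+\varepsilon)$-approximation that stores $2^{O(r\log r)}\log(1/\varepsilon)/\varepsilon$ points. We prove that a ratio below $4$ requires $2^{\Omega(r)}$ bits, and that a ratio below $3$ requires $\Omega(n)$ bits on $n$ points. For matroid center with outliers, we lower the ratios $51+\varepsilon$ and $15+\varepsilon$ to $7+\varepsilon$ and $5+\varepsilon$ in the same space.

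## 1 Introduction

An instance of matroid center consists of $n$ points that carry both a metric and a matroid of rank $r$. We must choose an independent set of centers so that the point farthest from them is as close as possible. Uniform matroids give $k$-center, and partition matroids give the problem now called fair $k$-center. Offline, Chen, Li, Liang, and Wang [CLLW16] achieve ratio $3$.

Kale [Kal19] initiated the study of the problem in streaming. His main theorem gives ratio $17+\varepsilon$ efficiently, and $7+\varepsilon$ by brute force, using one pass and $O(r^2\log(1/\varepsilon)/\varepsilon)$ stored points. He also showed that any bounded ratio needs $\Omega(r^2)$ bits, and that two passes suffice for $3+\varepsilon$. As far as we know, these one-pass ratios are still the best for general matroids in general metrics. For partition matroids the best is $5+\varepsilon$, due to Guo, Lin, Jia, and Chen [GLJC25]. Once the space is well above $r^2$, the only barrier we know of is the factor $2$ inherited from $k$-center [Guh09].

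We close this gap. The table summarizes our results for fixed $\varepsilon$. The algorithms are deterministic and work for every matroid. The lower bounds hold for partition matroids, against randomized algorithms with unlimited running time.

| One-pass ratio | Space | Reference |
|---|---|---|
| $5+\varepsilon$, in polynomial time | $O(r^2)$ points suffice | Theorem 6 |
| below $5$ | $2^{\Omega(\sqrt r)}$ bits are needed | Theorem 1(c) |
| below $4$ | $2^{\Omega(r)}$ bits are needed | Theorem 1(b) |
| $3+\varepsilon$ | $2^{O(r\log r)}$ points suffice | Theorem 8 |
| below $3$ | $\Omega(n)$ bits are needed, already for $r=3$ | Theorem 1(a) |

Thus $5$ is the threshold for $\mathrm{poly}(r,\log n)$ space, and $3$ is the threshold for $f(r)\,\mathrm{polylog}(n)$ space with $f$ arbitrary. In particular, Kale's two-pass guarantee cannot be matched in one pass and polynomial space. Theorem 8 appears to be the first one-pass ratio below $5$ for general metrics and arbitrary arrival order, even for partition matroids.

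When $z$ points may be left unserved, Kale obtains $51+\varepsilon$ efficiently and $15+\varepsilon$ by brute force, storing $O((r^2+rz)\log(1/\varepsilon)/\varepsilon)$ points. We obtain $7+\varepsilon$ and $5+\varepsilon$ in the same space (Theorem 11).

### Techniques

Let $\tau$ be a guess of the optimum. Kale attaches an independent set to each of at most $r$ pivots, so that every forgotten point is spanned by stored points. A forgotten center and its substitute are both within $2\tau$ of a pivot, so they may be $4\tau$ apart. We keep the idea of spanning but center the test at the arriving point: a point is forgotten only if the stored points within $2\tau$ *of that point* span it. Each optimum cluster still contributes at most $r+1$ stored points, and the substitute is now only $2\tau$ away. This rule is a matroid analogue of the per-group nets of [GLJC25], and it leads to ratio $5$.

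The stored points actually contain a solution of cost $3\tau$. The difficulty is to recognize it after the other points are gone. We do so by maintaining a search tree during the stream. Suppose that a partial solution fails to cover an arriving point. If the optimum center of that point has already passed, we branch on its stored substitute. If the center is still to come, we wait for it in a ball of radius $\tau$. Either way, the whole cluster is served at cost $3\tau$.

The lower bounds show that recognizing a good solution is inherently expensive. We index points by the half-size subsets of $[m]$. No such subset contains another, so forbidding the centers named by one subset cuts off exactly one of exponentially many points. One use of this device gives the factor $4$. For the factor $5$ we use it twice, once to hide the critical point and once to hide the center that serves it.

### Related Work

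**Fair $k$-center.** For partition matroids, the one-pass ratio was lowered to $13$ by Nguyen, Nguyen, and Jones [NNJ22], to $7+\varepsilon$ by Lin, Guo, and Jia [LGJ24], and to $5+\varepsilon$ in [GLJC25]. The last paper also gets $3+\varepsilon$ when there are two groups and one arrives entirely before the other. Chiplunkar, Kale, and Natarajan Ramamoorthy [CKN20] give two-pass and distributed algorithms, and a factor-$4$ lower bound for a restricted class of distributed algorithms.

**Special metrics.** Ratio $3+\varepsilon$ is known with space exponential in the doubling dimension [PPS20]. For Euclidean fair $k$-center, Lin, Jia, Guo, and Chen [LJGC26] report one-pass ratios of about $4.42$ in polynomial time and $3.83$ in exponential time. Their polynomial-time algorithm matches a net of all points to per-group nets by a flow. The last step of our Algorithm 1 is the matroid version of that step.

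**Tools.** Our communication problem is a variant of the chained index problem of Cormode, Dark, and Konrad [CDK19] and of conservative pointer jumping [DJS98]. We analyze it by a standard information argument. Branching on an uncovered point is familiar from offline clustering [BHI02]. For outliers, we use the support sets of McCutchen and Khuller [MK08] and the round-or-cut approach of Chakrabarty and Negahbani [CN18]. To manage guesses, we combine doubling [CCFM97] with Guha's stream-strapping [Guh09], which Kale adapted to matroids.

#### Organization of the Paper

Section 2 fixes notation, and Section 3 proves the lower bounds. Section 4 contains the two algorithms for matroid center, and Section 5 treats outliers. Both sections work with a guess of the optimum, which Section 6 removes by a single reduction.

## 2 Preliminaries

The input is a set $E$ of $n$ points with a metric $d$ and a matroid of known rank $r\ge1$. The points arrive once each, in adversarial order. Our algorithms make distance and independence queries only on points they currently hold. We write $\mathfrak B(e,\rho)=\{x\in E:d(e,x)\le\rho\}$ and set $d(e,\emptyset)=\infty$. The aspect ratio $\Delta$ is the largest distance divided by the smallest positive distance. An algorithm is *efficient* if it runs in time polynomial in $n$, $1/\varepsilon$, and $\log\Delta$. Throughout, $0<\varepsilon\le1/2$.

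A set $A$ *spans* $e$, written $e\in\operatorname{span}(A)$, if $\operatorname{rank}(A\cup\{e\})=\operatorname{rank}(A)$. We use the standard fact that $A\subseteq\operatorname{span}(A')$ implies $\operatorname{span}(A)\subseteq\operatorname{span}(A')$.

An *independent transversal* of sets $X_1,\dots,X_t$, which may overlap, is a choice of distinct points $x_i\in X_i$ that form an independent set. Finding one is a matroid intersection problem on the pairs $(i,x)$ with $x\in X_i$. One matroid allows each $i$ at most once. The other requires the second coordinates to be distinct and independent. Hence, given weights on the indices, a maximum-weight subfamily that has an independent transversal can be found, with its transversal, in polynomial time [Sch03, Chapter 41].

Let $z$ be the number of outliers allowed; ordinary matroid center has $z=0$. For $T\subseteq X\subseteq E$, let $\operatorname{cost}_X(T)$ be the least $\rho\in[0,\infty]$ such that at most $z$ points of $X$ are farther than $\rho$ from $T$. Let $\mathrm{OPT}(X)$ be the minimum of $\operatorname{cost}_X(T)$ over independent $T\subseteq X$, and let $\mathrm{OPT}=\mathrm{OPT}(E)$. If $\mathrm{OPT}(X)\le\tau$, then $X$ splits into at most $z$ outliers and at most $r$ *optimum clusters*. Each cluster lies within distance $\tau$ of its own optimum center, and so has diameter at most $2\tau$.

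An *$\alpha$-procedure* receives a number $\tau\ge0$ and makes one pass over a set $X\subseteq E$. It either fails or returns an independent set $T\subseteq X$ with $\operatorname{cost}_X(T)\le\alpha\tau$. It is not allowed to fail when $\tau\ge\mathrm{OPT}(X)$. Theorem 13 turns such a procedure into an $(\alpha+\varepsilon)$-approximation algorithm.

## 3 Space Lower Bounds for One Pass Matroid Center

In this section $z=0$.

**Theorem 1.** *Consider a randomized one-pass algorithm for partition-matroid center that, with probability at least $3/4$, outputs an independent set of input points of cost less than $\alpha\cdot\mathrm{OPT}$ whenever $\mathrm{OPT}>0$.*

*(a) If $\alpha=3$, it needs $\Omega(n)$ bits on instances of rank $3$.*

*(b) If $\alpha=4$, it needs $2^{\Omega(r)}$ bits.*

*(c) If $\alpha=5$, it needs $2^{\Omega(\sqrt r)}$ bits. More precisely, it needs $\Omega(n/\log^2n)$ bits on instances of rank $\Theta(\log^2n)$.*

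The hard instances are subsets of a fixed colored metric space that the algorithm knows in full, and point names have $O(\log n)$ bits. So the theorem does not rely on any restriction on oracle queries or on what the memory encodes.

### A Chain of Pointers

Fix a set $\mathcal A$ of size $N$ and an integer $\ell\ge1$. Draw pointers $p_1,\dots,p_\ell\in\mathcal A$ and a bit $b$ uniformly and independently. Put $v_t=(p_{t+1},b)$ for $t<\ell$, and $v_\ell=b$. For each $t\le\ell$, the table $x_t$ is indexed by $\mathcal A$ and has $x_t(p_t)=v_t$. Its other entries are independent and uniform over $\mathcal A\times\{0,1\}$ if $t<\ell$, and over $\{0,1\}$ if $t=\ell$.

There are $\ell+1$ players. Player $t$ knows $p_1,\dots,p_{t-1}$ and, if $t\le\ell$, the table $x_t$. In order, each player $t\le\ell$ sends an $S$-bit message $\Pi_t$ to player $t+1$. The last player must output $b$.

**Lemma 2.** *If a protocol is correct with probability at least $3/4$, then $S\ge N/(8\ell^2)$.*

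*Proof.* By fixing the coins, assume that the protocol is deterministic. Extend it arbitrarily to all inputs. Let $\mathcal D_t$ be the distribution obtained by replacing $x_1,\dots,x_t$ with uniform tables independent of everything else. Then $\mathcal D_0$ is the true distribution. Under $\mathcal D_\ell$ the last player's view is independent of $b$, so the success probability is $1/2$.

We compare $\mathcal D_{t-1}$ with $\mathcal D_t$. Let $W=(p_1,\dots,p_{t-1},\Pi_{t-1})$, with $\Pi_0$ empty. Under both distributions $W$ has the same law, the variables $W,x_t,p_t$ are independent, $x_t$ and $p_t$ are uniform, and $\Pi_t$ is a function of $(W,x_t)$. Under $\mathcal D_{t-1}$ we have $v_t=x_t(p_t)$. Under $\mathcal D_t$ the value $v_t$ is uniform and independent of $(W,x_t,p_t)$. Since the entries of $x_t$ are independent,
$$
I\big(x_t(p_t);W,\Pi_t,p_t\big)=\frac1N\sum_{a\in\mathcal A}I\big(x_t(a);\Pi_t\mid W\big)\le\frac1N I(x_t;\Pi_t\mid W)\le\frac SN .
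$$
By Pinsker's inequality, the two laws of $(W,\Pi_t,p_t,v_t)$ are within total variation distance $\sqrt{S/(2N)}$. This tuple determines $b$. Given the tuple, the later pointers and tables have the same law under both distributions. So the two success probabilities differ by at most $\sqrt{S/(2N)}$. Summing over $t$ gives $1/4\le\ell\sqrt{S/(2N)}$. ∎

### Reductions to Partition-Matroid Center

Each reduction uses a vertex-colored graph that does not depend on the players' inputs. The distance between two vertices is their graph distance, truncated at $5$. A set is independent if its colors are distinct. For every color, the graph also has an isolated vertex of that color, called its *blocker*. If a blocker is in the stream, then every solution of cost less than $5$ contains it, and hence contains no other point of that color. We then call the color *blocked*.

The players insert vertices into the stream in turn and pass on the memory of the algorithm. In each reduction we show that $\mathrm{OPT}=1$ and that the last player can recover $b$ from any solution $T$ of cost less than $\alpha$. Lemma 2 with $\ell\le3$ then shows that the algorithm uses at least $N/72$ bits. Below, $\beta$ and $\beta'$ range over $\{0,1\}$, and a dot stands for an arbitrary argument.

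*Proof of Theorem 1(a).* Take $\ell=1$ and $\mathcal A=[N]$. There are three colors: facilities $f(h,\beta)$, hubs $o(h)$, and clients $e(h)$, for $h\in\mathcal A$. Join $f(h,\beta)$ to $e(h)$ and to every $o(h')$ with $h'\ne h$.

Player 1 inserts $f(h,x_1(h))$ for all $h$. Player 2 inserts $o(p_1)$, $e(p_1)$, and the blocker of the client color. Thus $n=N+3$. The blocker, $o(p_1)$, and $f(p_1,b)$ form a solution of cost $1$.

The vertices within distance $2$ of $e(p_1)$ are $e(p_1)$ itself, the facilities $f(p_1,\cdot)$, and the hubs $o(h)$ with $h\ne p_1$. The client is blocked, and these hubs are not in the stream. So a solution of cost less than $3$ contains $f(p_1,b)$, which reveals $b$. ∎

For the other two parts, let $m$ be even and let $\mathcal A$ be the family of $(m/2)$-subsets of $[m]$. Then $N\ge2^m/(m+1)$, and $A\setminus A'\ne\emptyset$ for distinct $A,A'\in\mathcal A$. Let $J=[m]\cup\{*_0,*_1\}$. For $A\in\mathcal A$, write
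$$
A^\beta=A\cup\{*_\beta\},\qquad \overline A^{\,\beta}=([m]\setminus A)\cup\{*_\beta\}.
$$
Facilities now have a subscript $i\in J$. A facility with subscript $i\in[m]$ has color $i$, and all facilities with subscript $*_0$ or $*_1$ share one further color. All clients share another color.

*Proof of Theorem 1(b).* Take $\ell=2$. For $i\in J$ and $H,A\in\mathcal A$, there are facilities $f_i(H,\beta)$, hubs $o_i(H)$, and clients $e(H,A,\beta)$. For each $i$, the hubs $o_i(\cdot)$ have a color of their own. The edges join

- $o_i(H)$ to $f_i(H',\beta)$ whenever $H'\ne H$, and
- $f_i(H,\beta')$ to $e(H,A,\beta)$ whenever $i\in A^\beta$.

The stream is built as follows.

1. For each $H$, with $x_1(H)=(A,\beta)$, Player 1 inserts $f_i(H,\beta)$ for all $i\in\overline A^{\,\beta}$.
2. For each $A$, Player 2 inserts $e(p_1,A,x_2(A))$.
3. Player 3 inserts all hubs $o_i(p_1)$, and blocks the client color and the colors $i\in p_2$.

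Call the inserted facilities with first argument $p_1$ *hidden*. They are the $f_i(p_1,b)$ with $i\in\overline{p_2}^{\,b}$. The hidden facilities, inserted hubs, and inserted blockers use every color exactly once, so $r=2m+4$. They form a solution of cost $1$. Indeed, the hubs serve the other facilities. A client with $A\ne p_2$ is served by $f_i(p_1,b)$ for any $i\in A\setminus p_2$. The remaining client $e^*=e(p_1,p_2,b)$ is served by $f_{*_b}(p_1,b)$.

The neighbors of $e^*$ are the $f_i(p_1,\cdot)$ with $i\in p_2^b$. A vertex at distance $2$ is a client $e(p_1,\cdot,\cdot)$, or a hub $o_i(H)$ with $i\in p_2^b$ and $H\ne p_1$. A vertex at distance $3$ is a facility that has first argument $p_1$ or has subscript in $p_2^b$. Among all these vertices, the only ones that are in the stream and not blocked are hidden facilities and facilities with subscript $*_b$.

Let $T$ have cost less than $4$. If $T$ contains a hidden facility, its last argument is $b$. Otherwise $T$ contains a facility with subscript $*_b$, and by independence none with subscript $*_{1-b}$. In both cases Player 3 learns $b$. Finally, $N=2^{\Omega(r)}$. ∎

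In this instance a hub is at distance $4$ from $e^*$. To move every uninformative center to distance $5$, we put a layer of *guards* between the hubs and the facilities.

*Proof of Theorem 1(c).* Take $\ell=3$. For $i\in J$, $j\in[m]$, and $H,B,A\in\mathcal A$, there are
$$
\text{hubs }o_{ij}(H),\quad\text{guards }g_{ij}(H,\beta),\quad\text{facilities }f_i(H,B,\beta),\quad\text{clients }e(H,B,A,\beta).
$$
Each pair $(i,j)$ has one color for its hubs and another for its guards. The edges join

- $o_{ij}(H)$ to $g_{ij}(H',\beta)$ whenever $H'\ne H$,
- $g_{ij}(H,\beta')$ to $f_i(H,B,\beta)$ whenever $j\in B$, and
- $f_i(H,B,\beta')$ to $e(H,B,A,\beta)$ whenever $i\in A^\beta$.

The stream is built as follows.

1. For each $H$, with $x_1(H)=(B,\beta)$, Player 1 inserts $g_{ij}(H,\beta)$ for all $i\in J$ and $j\notin B$.
2. For each $B$, with $x_2(B)=(A,\beta)$, Player 2 inserts $f_i(p_1,B,\beta)$ for all $i\in\overline A^{\,\beta}$.
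3. For each $A$, Player 3 inserts $e(p_1,p_2,A,x_3(A))$.
4. Player 4 inserts all hubs $o_{ij}(p_1)$. This player blocks the client color, the facility colors $i\in p_3$, and the guard colors of all pairs $(i,j)$ with $j\in p_2$.

Call an inserted point *hidden* if it is a guard with first argument $p_1$ or a facility with first two arguments $p_1,p_2$. The hidden points are exactly
$$
g_{ij}(p_1,b)\quad(i\in J,\ j\notin p_2)\qquad\text{and}\qquad f_i(p_1,p_2,b)\quad(i\in\overline{p_3}^{\,b}).
$$
Player 4 can recognize a hidden point from its name, and its last argument is $b$.

*The optimum is $1$.* The hidden points, inserted hubs, and inserted blockers use every color exactly once. Every other inserted point is adjacent to one of them:

- A guard $g_{ij}(H,\beta)$ with $H\ne p_1$ is adjacent to $o_{ij}(p_1)$.
- A facility $f_i(p_1,B,\beta)$ with $B\ne p_2$ is adjacent to $g_{ij}(p_1,b)$ for any $j\in B\setminus p_2$.
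- A client $e(p_1,p_2,A,\beta)$ with $A\ne p_3$ is adjacent to $f_i(p_1,p_2,b)$ for any $i\in A\setminus p_3$.
- The client $e^*=e(p_1,p_2,p_3,b)$ is adjacent to $f_{*_b}(p_1,p_2,b)$.

*A solution of cost less than $5$ reveals $b$.* We search outward from $e^*$ in the whole graph, including the vertices that were not inserted. Put $D=p_3^b$. The first row of the table lists the neighbors of $e^*$, and each later row contains all neighbors of the row above it.

| Steps from $e^*$ | Possible vertices |
|---|---|
| 1 | $f_i(p_1,p_2,\cdot)$ with $i\in D$ |
| 2 | $e(p_1,p_2,\cdot,\cdot)$; $\ g_{ij}(p_1,\cdot)$ with $i\in D$, $j\in p_2$ |
| 3 | $f_i(p_1,p_2,\cdot)$ with $i\in J$; $\ f_i(p_1,\cdot,\cdot)$ with $i\in D$; $\ o_{ij}(H)$ with $j\in p_2$, $H\ne p_1$ |
| 4 | clients; $\ g_{ij}(p_1,\cdot)$ with any $i,j$; $\ g_{ij}(\cdot,\cdot)$ with $j\in p_2$ |

A solution $T$ of cost less than $5$ contains one of these vertices. The listed hubs are not in the stream. The clients, the facilities with $i\in p_3$, and the guards with $j\in p_2$ are blocked. Hence $T$ contains a hidden point or a facility with subscript $*_b$. If $T$ contains a hidden point, Player 4 outputs its last argument. Otherwise $T$ contains exactly one facility with a starred subscript, and that subscript is $*_b$.

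*Parameters.* The rank is the number of colors, so $r=2m(m+2)+(m+1)+1=\Theta(m^2)$. The stream has $n=\Theta(m^2N)$ points, so $m=\Theta(\log n)$. The bound $N/72$ is therefore both $2^{\Omega(\sqrt r)}$ and $\Omega(n/\log^2n)$. ∎

Ranks not of the above forms are obtained by inserting blockers of new colors. Part (c) rules out a ratio below $5$ even with $\mathrm{poly}(r)\cdot n^{1-\delta}$ bits, for any fixed $\delta>0$.

## 4 Matroid Center

All our algorithms use the following rule for storing points. We state it, and Lemma 3, for general $z$. The rest of this section has $z=0$.

> **Filter$(\tau)$.** Start with $K=\emptyset$. When $e$ arrives, let $Y=K\cap\mathfrak B(e,2\tau)$. If $|Y|\ge z+1$ and $e\in\operatorname{span}(Y)$, forget $e$. Otherwise add $e$ to $K$.

Call $K\subseteq X$ a *$\rho$-summary* of $X$ if, for every $e\in X\setminus K$, the set $K\cap\mathfrak B(e,\rho)$ has at least $z+1$ points and spans $e$. Note that $K\cap\mathfrak B(e,\rho)$ also spans $e$ when $e\in K$. Put
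$$
M=r(r+z+1)+z .
$$

**Lemma 3.** *At all times, the set $K$ of Filter$(\tau)$ is a $2\tau$-summary of the points processed so far. If these points belong to a set $X$ with $\mathrm{OPT}(X)\le\tau$, then $|K|\le M$.*

*Proof.* The first statement holds because $K$ only grows. For the second, let $e_1,e_2,\dots$ be the stored points of one optimum cluster of $X$, in order of arrival. When $e_j$ arrived, its set $Y$ contained $e_1,\dots,e_{j-1}$. If $j>z+1$, then $|Y|\ge z+1$, so $e_j$ was stored because $e_j\notin\operatorname{span}(Y)$. In particular, adding $e_j$ raises the rank of $\{e_1,\dots,e_{j-1}\}$. This can happen at most $r$ times. So each of the at most $r$ clusters contributes at most $r+z+1$ points, and the outliers contribute at most $z$. ∎

The next lemma is essentially Kale's exchange lemma [Kal19].

**Lemma 4.** *Let $s_1,\dots,s_t$ be distinct points that form an independent set, and let $s_i\in\operatorname{span}(X_i)$ for each $i$. Then $X_1,\dots,X_t$ have an independent transversal.*

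*Proof.* We replace the $s_i$ one at a time. Let $Z$ be the current independent set of size $t$ when the turn of $s_i$ comes. Since $s_i\notin\operatorname{span}(Z\setminus\{s_i\})$ and $s_i\in\operatorname{span}(X_i)$, some $x_i\in X_i$ lies outside $\operatorname{span}(Z\setminus\{s_i\})$. Then $(Z\setminus\{s_i\})\cup\{x_i\}$ is again independent and of size $t$. ∎

> **Algorithm 1** (given $\tau$).
>
> 1. Start Filter$(\tau)$, and let the pivot set $C$ be empty.
> 2. Pass each arriving point $e$ to the filter, and add $e$ to $C$ if $d(e,C)>2\tau$. Fail if $|K|>M$ or $|C|>r$.
> 3. At the end, return an independent transversal of the sets $K\cap\mathfrak B(c,3\tau)$, $c\in C$. Fail if there is none.

**Lemma 5.** *Algorithm 1 is a polynomial-time $5$-procedure that stores $O(r^2)$ points.*

*Proof.* The space bound is enforced in Step 2, and Step 3 is a matroid intersection problem. Every point is within $2\tau$ of a pivot, and every pivot is within $3\tau$ of a returned set. So a returned set has cost at most $5\tau$.

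Let the input be $X$, and suppose that $\tau\ge\mathrm{OPT}(X)$. Lemma 3 gives $|K|\le M$. For $c\in C$, let $s_c$ be an optimum center with $d(c,s_c)\le\tau$. The pivots are more than $2\tau$ apart, so the $s_c$ are distinct and $|C|\le r$. By Lemma 3, $s_c$ is spanned by
$$
K\cap\mathfrak B(s_c,2\tau)\subseteq K\cap\mathfrak B(c,3\tau).
$$
Lemma 4 now provides the transversal. ∎

**Theorem 6.** *Matroid center has an efficient deterministic one-pass $(5+\varepsilon)$-approximation algorithm that stores $O(r^2\log(1/\varepsilon)/\varepsilon)$ points.*

*Proof.* Apply Theorem 13 to the procedure of Lemma 5. ∎

**Remark.** The filter makes $O(r^2)$ oracle calls per point and per guess, where Kale's algorithm makes $O(r)$. The better ratio thus costs some update time.

### 4.1 Ratio Three in One Pass

A *plan* consists of a set $Z$ of committed centers, a set $C$ of pivots, and an independent set $I_c\subseteq\mathfrak B(c,\tau)$ for each $c\in C$. Its *size* is $|Z|+|C|$. The plan *covers* $e$ if $d(e,Z)\le3\tau$ or $d(e,C)\le2\tau$. A child of a plan starts as a copy of it, including the sets $I_c$.

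> **Algorithm 2** (given $\tau$). Start Filter$(\tau)$, and start with one empty plan. For each arriving point $e$:
>
> 1. Pass $e$ to the filter. Fail if $|K|>M$.
> 2. Delete every plan that does not cover $e$. If a deleted plan has size less than $r$, create the following children:
>    - one child in which $e$ is added to $C$, with $I_e=\emptyset$;
>    - for each $x\in K\cap\mathfrak B(e,3\tau)$, one child in which $x$ is added to $Z$.
> 3. In every plan, for each $c\in C$ with $d(e,c)\le\tau$, add $e$ to $I_c$ if $I_c\cup\{e\}$ is independent.
>
> At the end, look for a plan in which the sets $\{x\}$ for $x\in Z$ and $I_c$ for $c\in C$ together have an independent transversal. Return that transversal, or fail if there is no such plan.

**Lemma 7.** *Algorithm 2 is a $3$-procedure that stores $O(r^2(r^2+r+1)^r)$ points.*

*Proof.* The current plans are leaves of a tree of depth at most $r$ in which each node has at most $M+1=r^2+r+1$ children. Each plan holds at most $r(r+1)$ points. This gives the space bound.

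A child covers the point that caused its creation and everything its parent covered. So every current plan covers all points seen so far. A returned set contains $Z$ and has a point within $\tau$ of each pivot. Its cost is therefore at most $3\tau$.

Let the input be $X$, and suppose that $\tau\ge\mathrm{OPT}(X)$. By Lemma 3, Step 1 never fails. Fix optimum centers $s_1,\dots,s_q$, where $q\le r$, with clusters $X_1,\dots,X_q$. Call a plan *good* if there are disjoint sets $L,L'\subseteq[q]$ with $Z=\{x_i:i\in L\}$ and $C=\{c_i:i\in L'\}$ such that:

- **(i)** $d(x_i,s_i)\le2\tau$ for $i\in L$;
- **(ii)** the $q$ points $x_i$ for $i\in L$ and $s_i$ for $i\notin L$ are distinct and form an independent set;
- **(iii)** for $i\in L'$, we have $c_i\in X_i$, and $s_i$ comes after $c_i$ in the stream.

We claim that there is always a good plan. The empty plan is good, and Step 3 does not affect goodness. Suppose that a good plan is deleted when $e\in X_i$ arrives. By (i) and (iii), the plan covers every cluster indexed by $L\cup L'$. Hence $i\notin L\cup L'$, and the plan has size less than $r$. There are two cases.

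**Case 1: $s_i$ comes after $e$.** The child that makes $e$ a pivot is good, with $c_i=e$ and $i$ added to $L'$.

**Case 2: $s_i$ has already arrived, possibly as $e$ itself.** By Lemma 3, the current set $K\cap\mathfrak B(s_i,2\tau)$ spans $s_i$. Apply Lemma 4 to the independent set in (ii), using this set for $s_i$ and singletons for the other points. We obtain $x_i\in K\cap\mathfrak B(s_i,2\tau)$ that can replace $s_i$ in (ii). Since $d(e,x_i)\le3\tau$, there is a child that commits to $x_i$. It is good, with $i$ added to $L$.

This proves the claim. Take a good plan at the end of the stream, and let $i\in L'$. By (iii), $s_i$ was offered to $I_{c_i}$ in Step 3, in this plan or in an ancestor. Whether or not it was added, $s_i\in\operatorname{span}(I_{c_i})$. By (ii), the points $x_i$ for $i\in L$ and $s_i$ for $i\in L'$ are distinct and independent. Lemma 4 gives the required transversal. ∎

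**Theorem 8.** *Matroid center has a deterministic one-pass $(3+\varepsilon)$-approximation algorithm that stores $O(r^2(r^2+r+1)^r\log(1/\varepsilon)/\varepsilon)$ points.*

*Proof.* Apply Theorem 13 to the procedure of Lemma 7. ∎

**Remark.** For ratios strictly between $3$ and $4$, Theorem 1(b) shows that the exponent $O(r\log r)$ is optimal up to the logarithmic factor. For ratios in $[4,5)$, we leave open where the space lies between $2^{\Omega(\sqrt r)}$ and $2^{O(r\log r)}$.

## 5 Matroid Center with Outliers

Now let $z$ be arbitrary. As in [MK08], a forgotten point has $z+1$ stored points nearby, and a solution cannot discard all of them.

**Lemma 9.** *Let $K$ be a $\rho$-summary of $X$. Then $\operatorname{cost}_X(T)\le\operatorname{cost}_K(T)+\rho$ for every $T\subseteq K$, and $\mathrm{OPT}(K)\le\mathrm{OPT}(X)+\rho$.*

*Proof.* At most $z$ points of $K$ are farther than $\operatorname{cost}_K(T)$ from $T$. Each $e\in X\setminus K$ is within $\rho$ of $z+1$ points of $K$, and hence of one that is not among them. This proves the first inequality.

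For the second, apply Lemma 4 to the optimum centers $s$ of $X$ and the sets $K\cap\mathfrak B(s,\rho)$. The result is an independent subset of $K$ that has a point within $\rho$ of every optimum center. ∎

Algorithm 3 has two versions. The efficient version follows the round-or-cut scheme of [CN18], with perceptron updates [Nov62] in place of the ellipsoid method. Its analysis refers to the optimum of the whole input rather than that of the summary, so pivots need only be more than $2\tau$ apart.

> **Algorithm 3** (given $\tau$). Run Filter$(\tau)$ on the stream, and fail if $|K|>M$. Let $k$ be the final size of $K$.
>
> *Brute-force version.* Return an independent $T\subseteq K$ with $\operatorname{cost}_K(T)\le3\tau$. Fail if there is none.
>
> *Efficient version.* Set $y=0\in\mathbb Z^K$. Perform up to $k^3+1$ of the following rounds, and fail if none of them returns.
>
> 1. Unmark all points of $K$ and set $C=\emptyset$. While some point is unmarked, add to $C$ an unmarked point $c$ with largest $y_c$, let $D_c$ be the set of unmarked points within $2\tau$ of $c$, and mark $D_c$. Put $w_c=|D_c|$ for $c\in C$, and $w_v=0$ for $v\in K\setminus C$.
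> 2. Find $C'\subseteq C$ of maximum weight $w(C')$ such that the sets $K\cap\mathfrak B(c,3\tau)$, $c\in C'$, have an independent transversal. If $w(C')\ge k-z$, return the transversal.
> 3. Set $y\gets y+\mathbf 1-w$.

**Lemma 10.** *Algorithm 3 stores $O(r^2+rz)$ points. Its brute-force version is a $5$-procedure, and its efficient version is a polynomial-time $7$-procedure.*

*Proof.* The space bound is enforced by the algorithm. Let the input be $X$. By Lemma 3, $K$ is a $2\tau$-summary of $X$, and $|K|\le M$ if $\tau\ge\mathrm{OPT}(X)$. Lemma 9 shows that a set returned by brute force has cost at most $5\tau$ on $X$. It also gives $\mathrm{OPT}(K)\le3\tau$ when $\tau\ge\mathrm{OPT}(X)$. This settles the brute-force version.

A set returned by the efficient version is within $5\tau$ of every point of $\bigcup_{c\in C'}D_c$, and this union has at least $k-z$ points. By Lemma 9, its cost on $X$ is at most $7\tau$.

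It remains to show that some round returns when $\tau\ge\mathrm{OPT}(X)$. Fix an optimum solution for $X$. Let $P$ be the set of points of $K$ within $\tau$ of it, so $|P|\ge k-z$. In any round, the pivots in $C\cap P$ have distinct optimum centers. As in Lemma 5, their sets have an independent transversal. So in a round that does not return, $w(C\cap P)\le k-z-1$. The update $u=\mathbf 1-w$ of such a round satisfies
$$
\langle u,\mathbf 1_P\rangle\ge1,\qquad\langle u,y\rangle\le0,\qquad\|u\|^2\le k^2 .
$$
The first inequality follows from the two bounds just given. The second holds because the sets $D_c$ partition $K$ and $y_c\ge y_v$ for $v\in D_c$. The third holds because $w$ is nonnegative with sum $k$, so $\|u\|^2=\|w\|^2-k$.

After $t$ updates we therefore have $\langle y,\mathbf 1_P\rangle\ge t$ and $\|y\|^2\le tk^2$. The Cauchy–Schwarz inequality gives $t\le k\sqrt t\cdot\sqrt k$, that is, $t\le k^3$. ∎

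**Theorem 11.** *Matroid center with $z$ outliers has deterministic one-pass algorithms that store $O((r^2+rz)\log(1/\varepsilon)/\varepsilon)$ points and achieve ratio $7+\varepsilon$ efficiently, or ratio $5+\varepsilon$ by brute force.*

*Proof.* Apply Theorem 13 to the procedures of Lemma 10. ∎

## 6 Handling the Guesses

We keep one coarse summary of the stream by doubling, together with a window of active guesses. When a guess enters the window, the coarse summary stands in for the part of the stream that it missed. This form of stream-strapping [Guh09, Kal19] uses the procedure as a black box. It relies on the fact that summaries compose.

**Lemma 12.** *Let $K$ be a $\rho$-summary of $X$. Then $K\cup Y$ is a $\rho$-summary of $X\cup Y$ for every $Y\subseteq E$. Moreover, every $\rho'$-summary $K'$ of $K$ is a $(\rho+\rho')$-summary of $X$.*

*Proof.* The first statement is immediate. For the second, the condition is clear for $e\in K\setminus K'$, so let $e\in X\setminus K$. Put $U=K\cap\mathfrak B(e,\rho)$ and $U'=K'\cap\mathfrak B(e,\rho+\rho')$. Each $u\in U$ is spanned by $K'\cap\mathfrak B(u,\rho')\subseteq U'$. Since $U$ spans $e$, so does $U'$. If $U\subseteq K'$, then $|U'|\ge|U|\ge z+1$. Otherwise some $u\in U\setminus K'$ has $z+1$ points of $K'$ within distance $\rho'$, and all of them lie in $U'$. ∎

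Let $\Gamma(\lambda)$ be the set of integer powers of $1+\varepsilon$ in $[\lambda/2,\,4\lambda/\varepsilon]$. Thus $\Gamma(0)=\emptyset$ and $|\Gamma(\lambda)|=O(\log(1/\varepsilon)/\varepsilon)$.

> **Algorithm 4** (given an $\alpha$-procedure). Start with $\lambda=0$, $K=\emptyset$, and no copies of the procedure.
>
> Give each arriving point to every copy that has not failed, and update $K$ with it by the rule of Filter$(\lambda)$. Then, while $|K|>M$:
>
> 1. Let $\lambda'=2\lambda$ if $\lambda>0$. Otherwise let $\lambda'$ be half the least positive distance in $K$.
> 2. Discard the copies whose guesses are not in $\Gamma(\lambda')$. For each guess $\tau\in\Gamma(\lambda')\setminus\Gamma(\lambda)$, start a copy with parameter $(1+\varepsilon)\tau$ and give it the points of $K$.
> 3. Replace $K$ by the result of running Filter$(\lambda')$ on $K$, and set $\lambda\gets\lambda'$.
>
> At the end, return the output of the successful copy with the smallest guess. If no copy succeeds, run the procedure on $K$ with each parameter in $\{d(x,y):x,y\in K\}$ in increasing order, and return the first output.

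**Theorem 13.** *Let $\alpha$ be a constant. An $\alpha$-procedure that stores $S$ points yields a one-pass $(\alpha+\varepsilon)$-approximation algorithm that stores $O(M+S\log(1/\varepsilon)/\varepsilon)$ points. If the procedure runs in polynomial time, the algorithm is efficient.*

*Proof.* We show that Algorithm 4 has ratio $\alpha+O(\varepsilon)$; the theorem follows by rescaling $\varepsilon$. We first establish two invariants.

*First, $\lambda\le2\,\mathrm{OPT}$.* At the first increase, $K$ has $M+1\ge r+z+1$ points. Two of them lie in the same optimum cluster, so $\lambda'\le\mathrm{OPT}$. At any later increase, $K$ is the result of running Filter$(\lambda)$ on points of $E$, and $|K|>M$. Lemma 3 then gives $\lambda<\mathrm{OPT}$, so $\lambda'<2\,\mathrm{OPT}$.

*Second, $K$ is a $4\lambda$-summary of the stream so far.* While $\lambda=0$, nothing is forgotten. Consider an increase from $\lambda$ to $\lambda'\ge2\lambda$, made when the stream so far is $X_0$ and the stored set is $K_0$. By induction, $K_0$ is a $2\lambda'$-summary of $X_0$. Until the next increase, $K$ is the result of running Filter$(\lambda')$ on $K_0$ followed by the set $Y$ of newer points. By Lemma 3 it is a $2\lambda'$-summary of $K_0\cup Y$. By Lemma 12 it is a $4\lambda'$-summary of $X_0\cup Y$.

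The first invariant bounds the number of increases by $O(1+\log\Delta)$, which gives the claim on running time. The space bound follows from $|K|\le M+1$ and the size of $\Gamma(\lambda)$.

Now consider a copy with guess $\tau$ that is present at the end. When it was started, we had $\tau\ge\lambda/2$ and $\tau\notin\Gamma(\lambda)$ for the value of $\lambda$ at that time. Hence $4\lambda<\varepsilon\tau$ at that time. By the second invariant and Lemma 12, the input $X_\tau$ of the copy, namely its initial points and the rest of the stream, is an $\varepsilon\tau$-summary of $E$. Lemma 9 has two consequences:

- If the copy succeeds, its output has cost at most $(\alpha(1+\varepsilon)+\varepsilon)\tau$ on $E$.
- If $\tau\ge\mathrm{OPT}$, then $\mathrm{OPT}(X_\tau)\le(1+\varepsilon)\tau$, so the copy succeeds.

From here on, $\lambda$ and $K$ denote the final values. If $\lambda>0$, then $\mathrm{OPT}>0$, and we let $\tau^*$ be the least power of $1+\varepsilon$ that is at least $\mathrm{OPT}$. We have $\lambda/2\le\tau^*\le(1+\varepsilon)\mathrm{OPT}$. So either $\tau^*\in\Gamma(\lambda)$ and its copy succeeds, or $\tau^*>4\lambda/\varepsilon$.

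**Case 1: some copy succeeds.** Then $\lambda>0$. Under either alternative, the smallest successful guess is at most $\tau^*$. The output has cost at most
$$
(\alpha(1+\varepsilon)+\varepsilon)(1+\varepsilon)\,\mathrm{OPT}=(\alpha+O(\varepsilon))\,\mathrm{OPT}.
$$

**Case 2: no copy succeeds.** Then $\lambda=0$ or $\tau^*>4\lambda/\varepsilon$, and in both cases $4\lambda\le\varepsilon(1+\varepsilon)\mathrm{OPT}$. By Lemma 9, $\mathrm{OPT}(K)\le\mathrm{OPT}+4\lambda$. In particular $\mathrm{OPT}(K)$ is finite, so it is among the parameters to be tried, and the first successful parameter is no larger. By Lemma 9 again, the output has cost at most
$$
\alpha(\mathrm{OPT}+4\lambda)+4\lambda\le(\alpha+O(\varepsilon))\,\mathrm{OPT}.\qquad∎
$$
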